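\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,mathtools,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[equation]{Remark}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fosp}{\mathfrak{osp}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
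\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\Pop}{\mathrm{P}}
\newcommand{\Qop}{\mathrm{Q}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\vac}{|0\rangle}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}

\begin{document}

\title[Orthosymplectic Lax matrices for all nodes]
{Orthosymplectic superoscillator Lax matrices\\ for all nodes of the Dynkin diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach an explicit degenerate quadratic Lax matrix to every isotropic subspace of the vector representation of
$\fosp(N|2m)$ that is not Lagrangian. Together with the linear Lax matrices of Frassek and Tsymbaliuk, this covers
all nodes of all Dynkin diagrams. The new matrices act irreducibly on Fock spaces, yield $Q$-operators, and are limits
of explicit non-degenerate Lax matrices. The case of an even line proves the conjecture of Frassek and Tsymbaliuk for odd $N$.
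\end{abstract}

\maketitle
\tableofcontents


\section{Introduction}

\subsection{Summary}\

Baxter $Q$-operators of a rational spin chain are traces, over a Fock space, of products of degenerate Lax matrices.
One expects such a matrix for each node of the Dynkin diagram. For $\gl(n|m)$ all of them were found in~\cite{FLMS}.
In types $BCD$, oscillator solutions were found in~\cite{F,FT1,FKT} for the nodes whose fundamental coweight is
minuscule; see~\cite{FFK} for the resulting $Q$-operators in type $D$, and~\cite{CGY,BSAD} for an approach through gauge theory.
These are three nodes in type $D$ and a single node in each of the types $B$ and $C$.

Frassek and Tsymbaliuk~\cite{FT3} extended these solutions to the orthosymplectic $R$-matrix of~\cite{AACFR}.
To describe their results, recall that a node of a Dynkin diagram of $\fosp(V)=\fosp(N|2m)$ corresponds to an
isotropic subspace $W\subset V$. They construct a linear degenerate Lax matrix when $W$ is Lagrangian, and a quadratic
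one when $W$ is an even line and $N$ is even. For an even line and odd $N$ they conjecture a formula~\cite[\S5.3]{FT3},
checked for small $N,m$ and known for $m=0$.

Less explicit information is available at the other nodes. In the purely bosonic types, \cite{FT1} provides Lax matrices
for all coweights. Their entries lie in localized algebras of difference operators, and it is pointed out there that this
is an obstacle to taking traces. The relevant modules over shifted Yangians of simple Lie algebras are the negative
prefundamental ones, which exist by general arguments~\cite{HJ,HZ}. Their characters obey a product formula conjectured
in~\cite{MY} and known in all classical types, see~\cite{L}. Explicit models of prefundamental modules are available
at cominuscule nodes, see~\cite{JKP} for the quantum affine case, and the recent paper~\cite[Remark~4.10]{KLLPW} records that
realizations are known only under restrictive conditions. The oscillator Lax matrices of higher degree in~\cite{FJ}
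are of type $A$. The constraints on non-degenerate quadratic Lax matrices in types $BCD$ are analysed in~\cite{KK}.

In this paper we remove the restrictions on $W$ and on $N$. Our main result, Theorem~\ref{thm:main}, is a closed
formula for a degenerate quadratic Lax matrix $L_W(x)$, where $W$ is a non-Lagrangian isotropic subspace of arbitrary
even and odd dimension. As far as we know, it is new at every non-minuscule node already for $\mathfrak{so}_N$ and
$\mathfrak{sp}_{2m}$. Its Fock space is irreducible, and its character is the super analogue of the product formula
(Theorem~\ref{thm:fock}). We also construct a non-degenerate family of which $L_W(x)$ is a limit
(Theorem~\ref{thm:nondeg}). An even line $W$ gives the conjecture of~\cite{FT3}, and an odd line gives a new solution
that is polynomial in the oscillators.

In general the entries of $L_W(x)$ are power series in two of the oscillator matrices. These series terminate on every
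Fock vector, and only finitely many of their terms contribute to a trace, so $Q$-operators can be defined as usual.
We do not claim that a polynomial form exists when $\dim W\geq 2$. Factorisation formulas and $QQ$-relations for the
new matrices are not treated here.

The proof combines several known devices. We start from a linear Lax matrix for a larger orthosymplectic algebra,
built from a Howe dual pair~\cite{H} in the manner of the spinor solutions of~\cite{IKK,FIKK}. We apply the rank
reduction of~\cite{JLM,M,FT2} and pass to a multiplicity space, as is done for skew representations in type
$A$~\cite{NT}; other links between Howe duality and Yangians appear in~\cite{KN,BK}. Finally we take the renormalized
limit of~\cite{FPT,FKT}. What we add is the choice of the dual pair, of rank $\dim W$, and of a module in which the
multiplicity space and the action on it can be computed exactly.

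\subsection{Outline}\

\noindent
$\bullet$ Section~\ref{sec:setup} fixes the conventions, recalls rank reduction, and constructs the auxiliary linear Lax matrix.

\medskip\noindent
$\bullet$ Section~\ref{sec:results} presents the degenerate and non-degenerate quadratic Lax matrices in
Theorems~\ref{thm:main} and~\ref{thm:nondeg}, and describes the Fock module in Theorem~\ref{thm:fock}.

\medskip\noindent
$\bullet$ Section~\ref{sec:proof} establishes the RTT-relation for both matrices.

\medskip\noindent
$\bullet$ Section~\ref{sec:lines} treats the first node: Corollary~\ref{cor:conj} settles the conjecture of~\cite{FT3},
and Theorem~\ref{thm:odd} covers the parity sequences that begin with an odd vector.

\medskip\noindent
$\bullet$ Appendix~\ref{sec:Q} defines the $Q$-operators and proves their basic properties.


\section{Orthosymplectic Lax matrices}\label{sec:setup}

This section contains our conventions and the two general tools used in the construction.

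\subsection{Setup}\

Let $V$ be a complex superspace of dimension $(N|2m)$ with an even non-degenerate supersymmetric form, which we use to
identify $V$ with $V^*$. Let $\Pop$ be the graded flip of $V\otimes V$, and let $\Qop$ be the form $V\otimes V\to\BC$
followed by the dual copairing $\BC\to V\otimes V$. Put
\begin{equation}
  R(x)=1+\frac{\Pop}{x}-\frac{\Qop}{x+\kappa}\,,\qquad \kappa=\tfrac12\sdim V-1=\tfrac N2-m-1 \,.
\end{equation}
Up to a scalar factor, this is the $R$-matrix of~\cite[\S3.1]{FT3}. A \emph{matrix} over a superalgebra $A$ is an even
element of $\Hom(E,E')\otimes A$, for superspaces $E,E'$. Its transpose, denoted by $t$, is obtained by applying
$\Hom(E,E')\simeq\Hom(E'^*,E^*)$ to the first factor. Scalars stand for multiples of identity matrices.
A matrix $L(x)$ on $V$ is \emph{Lax} if it obeys the RTT-relation
\begin{equation}\label{eq:rtt}
  R_{12}(x-y)L_1(x)L_2(y)=L_2(y)L_1(x)R_{12}(x-y)\,.
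\end{equation}

Except in Subsection~\ref{ssec:even}, we use abstract index notation. A symbol with indices is an even tensor with
coefficients in $A$. A repeated index is a contraction, a permutation of indices is the graded flip, $\delta$ is the
identity map or the form, and a closed loop $\delta_{\alpha\alpha}$ is a superdimension. Auxiliary parameters, such as
vector fields and elements of Lie superalgebras, are taken even after extending scalars to a Grassmann algebra.
Every computation therefore looks as it does for purely even spaces with orthonormal bases, and holds verbatim for
superspaces. In components, commutators become supercommutators. For instance, \eqref{eq:rtt} reads
\begin{equation}\label{eq:rtt-comp}
  [L_{ij}(x),L_{hl}(y)]=\frac{L_{hj}(y)L_{il}(x)-L_{hj}(x)L_{il}(y)}{x-y}
  +\frac{\delta_{ih}\big(L^t(x)L(y)\big)_{jl}-\delta_{jl}\big(L(y)L^t(x)\big)_{hi}}{x-y+\kappa}\,.
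\end{equation}

\subsection{Rank reduction}\

Let $W'$ be a superspace with $\sdim W'=k$. Consider the orthogonal sum of $V$ and the hyperbolic space $W'\oplus W'^*$:
\begin{equation}\label{eq:Vtilde}
  \widetilde V=W'\oplus V\oplus W'^*\,,\qquad \tilde\kappa=\tfrac12\sdim\widetilde V-1=\kappa+k\,.
\end{equation}
The next statement is \cite[Theorem~3.47]{FT2}, which extends results of~\cite{JLM,M}; see~\cite{HT} for another proof.
We include a short argument in our conventions.

\begin{Prop}\label{prop:rank}
If $T(x)=1+O(x^{-1})$ is a Lax matrix on $\widetilde V$, then
\[
  T'(x)=T_{VV}(x)-T_{VW'}(x)\,T_{W'W'}(x)^{-1}\,T_{W'V}(x)
\]
is a Lax matrix on $V$.
\end{Prop}

\begin{proof}
Give the summands in~\eqref{eq:Vtilde} the degrees $1,0,-1$. The $R$-matrix $\widetilde R=\widetilde R(x-y)$ preserves
the grading of $\widetilde V\otimes\widetilde V$, whose part of degree zero is
\begin{equation}\label{eq:zero}
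  (W'\otimes W'^*)\oplus(V\otimes V)\oplus(W'^*\otimes W')\,.
\end{equation}
Put $X=T_1(x)T_2(y)$ and $Y=T_2(y)T_1(x)$. Let $X_0$ be the Schur complement on~\eqref{eq:zero} of the positive degree
block of $X$. Thus $X_0\zeta=\zeta'$ means that $X$ maps $\zeta$ plus some terms of positive degree to $\zeta'$ plus
terms of negative degree. Define $Y_0$ likewise. Then $\widetilde RX=Y\widetilde R$ implies
$\widetilde RX_0=Y_0\widetilde R$ on~\eqref{eq:zero}.

We claim that $X_0$ is block upper triangular with middle block $T'_1T'_2$. For $\zeta\in W'\otimes W'^*$, the vector
$T_2^{-1}\zeta\in W'\otimes\widetilde V$ is sent by $X$ to $T_1\zeta\in\widetilde V\otimes W'^*$. The degree zero part of
$T_2^{-1}\zeta$ is an arbitrary vector of the first summand, so $X_0$ preserves that summand. Next, let $\Lambda$ be the
block of $T$ on $W'\oplus V$. The $VV$-block of $\Lambda^{-1}$ is $T'^{-1}$, and $T\Lambda^{-1}=1+\psi$ with $\psi$ valued
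in $W'^*$. For $\zeta\in V\otimes V$, the vector $\Lambda_2^{-1}\Lambda_1^{-1}T'_1T'_2\zeta$ is $\zeta$ plus terms of
positive degree. Its image under $X$ is
\[
  T'_1T'_2\zeta+\psi_1T'_1T'_2\zeta+T_1\psi_2\Lambda_1^{-1}T'_1T'_2\zeta\,.
\]
The last two terms lie in $W'^*\otimes V$ and $\widetilde V\otimes W'^*$, which proves the claim.
By symmetry, $Y_0$ is block lower triangular with middle block $T'_2T'_1$.

Let $\widetilde R=\mathsf F\mathsf H\mathsf E$ be the block Gauss decomposition on~\eqref{eq:zero}, with $\mathsf F$ lower
and $\mathsf E$ upper unitriangular. The middle block of
$\mathsf H(\mathsf EX_0\mathsf E^{-1})=(\mathsf F^{-1}Y_0\mathsf F)\mathsf H$ is
$\mathsf H_{22}T'_1T'_2=T'_2T'_1\mathsf H_{22}$. The flip exchanges the outer summands of~\eqref{eq:zero}, and the form
takes the value $k$ on the part of the copairing in $W'\otimes W'^*$. Hence, with $w=x-y$,
\[
  \mathsf H_{22}=1+\frac{\Pop}{w}-\frac{\Qop}{w+\tilde\kappa}-\frac{k\,\Qop}{(w+\tilde\kappa)(w+\tilde\kappa-k)}=R(w)\,.\qedhere
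\]
\end{proof}

\subsection{Linear Lax matrices from a dual pair}\label{ssec:howe}\

Let $U$ be a superspace with $\sdim U=2k$ and a non-degenerate even form $\omega=-\omega^t\colon U\to U^*$. Let
$\fs=\{\eta\in\gl(U)\mid\eta^t\omega+\omega\eta=0\}$. Suppose that the entries of a matrix $\xi\colon U\to\widetilde V$
act on a superspace $\CM$ and satisfy
\begin{equation}\label{eq:xi}
  [\xi_{i\alpha},\xi_{j\beta}]=\delta_{ij}\omega_{\alpha\beta}\,.
\end{equation}
Define $G$ and the symmetric matrix $\mu$ by
\begin{equation}
  G=-\xi\omega^{-1}\xi^t\,,\qquad \xi^t\xi=\mu+(\tilde\kappa+1)\omega\,.
\end{equation}
The entries of $\mu$ give an action of $\fs$. We write $\CM^\fs$ for their joint kernel.

\begin{Prop}\label{prop:linear}
The entries of $G$ preserve $\CM^\fs$, and $x+G$ is a Lax matrix acting on $\CM^\fs$.
\end{Prop}

\begin{proof}
From~\eqref{eq:xi} we get $G+G^t=2k$ and
\begin{equation}\label{eq:GG}
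  [G_{ij},\xi_{h\alpha}]=\delta_{ih}\xi_{j\alpha}-\delta_{jh}\xi_{i\alpha}\,,\qquad
  [G_{ij},G_{hl}]=\delta_{il}G_{hj}-\delta_{hj}G_{il}+\delta_{ih}G_{jl}-\delta_{jl}G_{hi}\,.
\end{equation}
In particular the entries of $G$ and $\mu$ commute. Moreover
\[
  [\mu_{\alpha\beta},\xi_{l\gamma}]\,\omega^{-1}_{\beta\gamma}
  =(\xi_{l\alpha}\omega_{\beta\gamma}+\xi_{l\beta}\omega_{\alpha\gamma})\,\omega^{-1}_{\beta\gamma}=-(2k+1)\xi_{l\alpha}\,.
\]
So $G^2=\xi\omega^{-1}\big(\mu+(\tilde\kappa+1)\omega\big)\omega^{-1}\xi^t=(2k-\tilde\kappa)G$ on $\CM^\fs$.
For $L(x)=x+G$ this gives
\[
  L^t(x)L(y)=L(y)L^t(x)=y(x+2k)+(x-y+\tilde\kappa)G\,.
\]
Thus~\eqref{eq:rtt-comp} for $\widetilde V$ reduces to the second relation in~\eqref{eq:GG}.
\end{proof}

\begin{Rem}
The observation that a linear matrix is Lax once its generators obey a quadratic identity of this kind is taken from~\cite{IKK,FIKK}.
\end{Rem}


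\section{Quadratic Lax matrices for isotropic subspaces}\label{sec:results}

From now on we fix a decomposition
\begin{equation}\label{eq:V}
  V=W\oplus V^\circ\oplus W^*\,,\qquad W\neq0\,,\quad V^\circ\neq0\,,
\end{equation}
where $W$ and $W^*$ are isotropic, dual to each other, and orthogonal to $V^\circ$. Matrices on $V$ are written in the
corresponding $3\times3$ block form. We set
\begin{equation}
  k=\sdim W\,,\qquad d=\sdim V^\circ\,,\qquad \nu=k-\kappa=1-\tfrac d2\,,\qquad \varpi=\diag(1,0,-1)\in\fosp(V)\,.
\end{equation}
The eigenspaces of $\mathrm{ad}\,\varpi$ with eigenvalues $1$ and $2$ are $W\otimes V^\circ$ and the super exterior square $\Lambda^2W$.

\subsection{Superoscillators}\

We use one pair of superoscillators for each root in $W\otimes V^\circ$ and two pairs for each root in $\Lambda^2W$.
They are the entries of matrices $b\colon W\to V^\circ$ and $\bar b\colon V^\circ\to W$, and of skew-symmetric matrices
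$a,c\colon W\to W^*$ and $\bar a,\bar c\colon W^*\to W$. The nonzero commutators are
\begin{equation}\label{eq:osc}
  [\bar b_{\alpha i},b_{j\beta}]=\delta_{\alpha\beta}\delta_{ij}\,,\qquad
  [\bar c_{\alpha\beta},a_{\gamma\epsilon}]=[c_{\alpha\beta},\bar a_{\gamma\epsilon}]
  =\delta_{\alpha\gamma}\delta_{\beta\epsilon}-\delta_{\alpha\epsilon}\delta_{\beta\gamma}\,.
\end{equation}
Note that the entries of $a$ and $\bar a$ commute. We view them as coordinates, and $\bar c,c$ as the corresponding vector fields.
The Fock space is
\begin{equation}
  \CF=\BC[\bar a,\bar b,\bar c]\vac\,,\qquad a\vac=b\vac=c\vac=0\,.
\end{equation}
Assign degree $1$ to $\bar b$, degree $2$ to $\bar a,\bar c$, and the opposite degrees to $b,a,c$. Let
$\CO\subset\BC[[a,\bar a]]$ be the span of the homogeneous series, let $\CB$ be the superalgebra generated by $b,\bar b$, and put
\[
  \CA=\CO\langle c,\bar c\rangle\otimes\CB\,,
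\]
where the first factor consists of differential operators with coefficients in $\CO$. A given vector of $\CF$ is killed
by all monomials of high enough order in $a$, and a homogeneous series has finitely many terms of bounded order in $a$.
Hence \emph{every element of $\CO$ acts on each vector as a polynomial does}, and $\CF$ is an $\CA$-module.

Let $U=W\oplus W'$, where $W'$ is a separate copy of $W^*$. In the corresponding block form, put
\begin{equation}
  \omega=\mat{0&-1\\1&0},\qquad z=(b,\ \bar b^t)\,,\qquad S=\mat{1&\bar a\\-a&1}^{1/2},\qquad \Delta=1+a\bar a\,.
\end{equation}
The square root is given by the binomial series, so $S^t\omega=\omega S$. We have
$[z_{i\alpha},z_{j\beta}]=\delta_{ij}\omega_{\alpha\beta}$. The oscillator representation of the Lie superalgebra $\fs$
from Subsection~\ref{ssec:howe} is
\begin{equation}
  \rho(\eta)=\tfrac12(\eta\omega^{-1})_{\alpha\beta}\,z_{i\alpha}z_{i\beta}\,,\qquad [\rho(\eta),z]=z\eta\,,
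\end{equation}
and we extend it linearly over $\BC[[a,\bar a]]$. For a vector field $v$ in the variables $a,\bar a$, the matrix
$S^{-1}v(S)-v(S)S^{-1}$ takes values in $\fs$. We dress the oscillators as follows:
\begin{equation}\label{eq:dress}
  (p,\ \bar p^t)=zS^{-1}\,,\qquad \nabla(v)=v+\tfrac12\rho\big(S^{-1}v(S)-v(S)S^{-1}\big)\,.
\end{equation}
Applying $\nabla$ entrywise, we define
\begin{equation}\label{eq:q}
  q=\nabla(c)-\tfrac12p^tp\,,\qquad \bar q=-\nabla(\bar c)-\tfrac12\bar p\bar p^t\,.
\end{equation}
The matrices $p,\bar p,q,\bar q$ have entries in $\CA$, of degrees $-1,1,-2,2$ respectively.

\subsection{Degenerate quadratic Lax matrices}\

Here is the main result of the paper. It is proved in Section~\ref{sec:proof}.

\begin{Thm}\label{thm:main}
For every decomposition~\eqref{eq:V}, the matrix
\begin{equation}\label{eq:main}
  L_W(x)=\mat{1&\bar p&\bar q\\0&1&-\bar p^t\\0&0&1}
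  \mat{x(x+\nu)&0&(x+\nu)\bar a\\0&x&0\\xa&0&1+a\bar a}
  \mat{1&0&0\\p&1&0\\q&-p^t&1}
\end{equation}
with entries in $\CA[x]$ satisfies the RTT-relation~\eqref{eq:rtt}.
\end{Thm}

To expand~\eqref{eq:main}, introduce $(u,\ \bar u^t)=zS$, that is,
\begin{equation}\label{eq:u}
  u=p-\bar p^ta\,,\qquad \bar u=\bar p-\bar ap^t\,,
\end{equation}
as well as
\begin{equation}
  \sn=\nu+\bar qa+\bar pp+\bar aq\,,\qquad \sh=\mat{\bar q\Delta+\nu\bar a\\-\bar p^t\Delta\\ \Delta}.
\end{equation}
Multiplying out, without reordering any factors, we get
\begin{equation}\label{eq:expanded}
  L_W(x)=x\mat{x+\sn&\bar u&\bar a\\u&1&0\\a&0&0}+\sh\,\big(q,\ -p^t,\ 1\big)\,.
\end{equation}

Choose a Cartan subalgebra of $\fosp(V)$ containing $\varpi$. It acts on $\CF$, with $\vac$ of weight zero and with the
creation operators attached to a root $\alpha$ of weight $-\alpha$. The matrix $L_W(x)$ commutes with the resulting
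action on $V\otimes\CF$, because it is built from the oscillator matrices by tensor operations.

\begin{Thm}\label{thm:fock}
(a) The matrix $L_W(x)\vac$ is block upper triangular, and its diagonal blocks are $x(x+\nu)\vac$, $x\vac$ and $\vac$.

\medskip\noindent
(b) The coefficients of $L_W(x)$ act irreducibly on $\CF$.

\medskip\noindent
(c) With the products taken over the roots $\alpha$ such that $\alpha(\varpi)>0$,
\begin{equation}\label{eq:char}
  \mathrm{ch}\,\CF=\prod_{\alpha\ \mathrm{odd}}(1+e^{-\alpha})^{\alpha(\varpi)}
  \prod_{\alpha\ \mathrm{even}}(1-e^{-\alpha})^{-\alpha(\varpi)}\,.
\end{equation}
\end{Thm}

\begin{proof}
Part (a) follows from~\eqref{eq:main}, as $p$, $q$, $a$ and $a\bar a$ kill $\vac$. Part (c) counts monomials in $\bar a,\bar b,\bar c$.

For (b), let $\CF'\subset\CF$ be stable under the coefficients. By~\eqref{eq:expanded} it is stable under $a,\bar a,u,\bar u$.
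It is then stable under $\CO$, whose elements act on each vector as polynomials in $a,\bar a$, and hence under
$z=(u,\bar u^t)S^{-1}$. The off-diagonal corner blocks of $L_W(0)$ are $\Delta q$ and $\bar q\Delta+\nu\bar a$, so $\CF'$ is
stable under $q$ and $\bar q$. These differ from $c$ and $-\bar c$ by elements of $\CO\otimes\CB$. Thus $\CF'$ is stable
under all oscillators, and $\CF'=0$ or $\CF'=\CF$.
\end{proof}

\begin{Rem}
(a) The maximal parabolic subalgebra attached to a node of a Dynkin diagram of $\fosp(V)$ is the stabilizer of an
isotropic subspace $W$. If $W$ is Lagrangian, the linear matrix of~\cite[\S4.1]{FT3} applies. Theorem~\ref{thm:main}
covers every other node, and all nodes when $N$ is odd.

\medskip\noindent
(b) The vacuum eigenvalues on $W$ and $V^\circ$ differ by one linear factor, as for a negative prefundamental
module~\cite{HZ}. For $m=0$ or $N=0$, formula~\eqref{eq:char} is the product formula of~\cite{MY,L}.
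When $\dim V^\circ=(2|0)$, the element $\varpi$ is the sum of the two spinor coweights.
\end{Rem}

\subsection{Non-degenerate quadratic Lax matrices}\

The same oscillators carry a family of Lax matrices with leading term $x^2$. For $\sigma\in\BC$, put
\begin{equation}
  \sy=\sigma+2k-\sn^t\,,\qquad \sw=(\bar q\Delta)^t+\kappa\bar a\,.
\end{equation}

\begin{Thm}\label{thm:nondeg}
(a) For every $\sigma\in\BC$, the following matrix satisfies the RTT-relation~\eqref{eq:rtt}:
\begin{equation}\label{eq:nondeg}
\begin{split}
  \CL_{W,\sigma}(x)=x(x+\sigma)&+\left[x\mat{\sn-\sigma\\u\\a}+\sh q\right]\big(1,\ -\bar u,\ \sw-\bar a\sy\big)\\
  &+(x+\sigma)\,\sh\,\big(0,\ -p^t,\ \sy-\Delta^{-1}a\sw\big)\,.
\end{split}
\end{equation}

\noindent
(b) The degenerate matrix is its renormalized limit:
\begin{equation}\label{eq:limit}
  L_W(x)=\lim_{\sigma\to\infty}\CL_{W,\sigma}(x)\cdot\diag(1,\sigma^{-1},\sigma^{-2})\,.
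\end{equation}
\end{Thm}

The three block columns of~\eqref{eq:nondeg} are polynomials in $\sigma$ of degrees $0,1,2$, so the limit simply extracts
their leading coefficients.


\section{From linear to quadratic Lax matrices through reduction}\label{sec:proof}

We now prove Theorems~\ref{thm:main} and~\ref{thm:nondeg}. We first obtain a quadratic Lax matrix on a space of
equivariant formal functions on $GL(U)$, and then restrict these functions to a slice.

\subsection{A quadratic Lax matrix on equivariant functions}\label{ssec:H}\

With $U=W\oplus W'$, the space~\eqref{eq:Vtilde} is $\widetilde V=U\oplus V^\circ\oplus U^*$. In this section and in
Subsection~\ref{ssec:odd}, the block subscripts $1,2$ refer to $W,W'$.

Let $g$ be the matrix of coordinates on $GL(U)$, and let $\partial$ be the matrix of derivatives,
$[\partial_{\alpha\beta},g_{\gamma\epsilon}]=\delta_{\alpha\epsilon}\delta_{\beta\gamma}$. Let $\CM=\CB[[g-1]]$, with $\CB$
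acting by left multiplication. Since the form $\str(g^{-1}dg)$ is closed, the matrix
\begin{equation}
  \xi=\mat{\partial-(\sigma+k)g^{-1}\\z\\g^t\omega}
\end{equation}
satisfies~\eqref{eq:xi}. For $\eta\in\fs$ we have $\str\eta=0$, and therefore
\begin{equation}\label{eq:mu}
  \tfrac12(\eta\omega^{-1})_{\alpha\beta}\,\mu_{\alpha\beta}=\rho(\eta)-D_\eta\,,
\end{equation}
where $D_\eta$ is the vector field with $D_\eta(g)=\eta g$. The entries of the matrices
\begin{equation}
  J_{\alpha\beta}=g_{\gamma\beta}\partial_{\alpha\gamma}\,,\qquad \Omega=g^t\omega g\,,\qquad C=zg\,,\qquad B=g^{-1}\omega^{-1}z^t
\end{equation}
commute with~\eqref{eq:mu}, so they act on $\CM^\fs$. For $X\in\gl(U)$, the vector field $J(X)=X_{\beta\alpha}J_{\alpha\beta}$
sends $g$ to $gX$. Using $\partial g=J+2k$ and $g^t\partial^t=J^t$, we factor $G=K\bar K$ with
\begin{equation}\label{eq:K}
  K=\xi g=\mat{J+k-\sigma\\C\\ \Omega},\qquad
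  \bar K=-g^{-1}\omega^{-1}\xi^t=\big(1,\ -B,\ \Omega^{-1}(\sigma+k-J^t)\big)\,.
\end{equation}
Let $K_1=K_{VW}$, $K_2=K_{VW'}$, $\bar K_1=\bar K_{WV}$ and $\bar K_2=\bar K_{W'V}$. Put $\Phi=J_{22}$ and
\begin{equation}
  \CH=\{f\in\CM^\fs\mid \Phi_{\alpha\beta}f=0\}\,.
\end{equation}
This space does not depend on $\sigma$.

The matrix $\Phi$ differs from $G_{W'W'}$ by a scalar. By~\eqref{eq:GG}, its entries commute with the rows of $\xi$
indexed by $V$, with $G_{VV}$, and with $G_{VW'}G_{W'V}$. Also
\[
  [\Phi_{\alpha\beta},g^{-1}_{\gamma\epsilon}]=-\delta_{\beta\gamma}\,g^{-1}_{\alpha\epsilon}\,,\qquad
  [\Phi_{\alpha\beta},(J_{21})_{\gamma\epsilon}]=-\delta_{\beta\gamma}\,(J_{21})_{\alpha\epsilon}\,.
\]
Hence the entries of $\bar K_1$ preserve $\CH$, and we have the matrix identities
\begin{equation}\label{eq:cov}
  \Phi\bar K_2=-k\bar K_2\,,\qquad \Phi J_{21}=-kJ_{21}\qquad\text{on }\CH\,.
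\end{equation}

\begin{Prop}\label{prop:H}
The entries of the following two matrices preserve $\CH$, and both are Lax on $\CH$:
\begin{equation}\label{eq:H-nondeg}
  x(x+\sigma)+(xK_1-K_2J_{21})\bar K_1+(x+\sigma)K_2\bar K_2\,,
\end{equation}
\begin{equation}\label{eq:H-deg}
  x\mat{x+k+J_{11}&B_1&-(\Omega^{-1})_{11}\\C_1&1&0\\ \Omega_{11}&0&0}
  -\mat{J_{12}\\C_2\\ \Omega_{12}}\big(J_{21},\ B_2,\ -(\Omega^{-1})_{21}\big)\,.
\end{equation}
\end{Prop}

\begin{proof}
By Proposition~\ref{prop:linear}, $T(x)=x^{-1}(x+\sigma+G)$ is Lax on $\CM^\fs$. By Proposition~\ref{prop:rank}, so is
\[
  x^2T'(x)=x(x+\sigma+G_{VV})-x\,G_{VW'}(x+k+\Phi)^{-1}G_{W'V}\,.
\]
From~\eqref{eq:K} we have $G_{VV}=K_1\bar K_1+K_2\bar K_2$ and $G_{VW'}=K_2$. On $\CH$, the identities~\eqref{eq:cov} give
\[
  G_{W'V}=J_{21}\bar K_1+(\Phi+k-\sigma)\bar K_2=J_{21}\bar K_1-\sigma\bar K_2\,,\qquad (k+\Phi)G_{W'V}=0\,.
\]
So $x^2T'(x)$ acts on $\CH$ as $x(x+\sigma+G_{VV})-G_{VW'}G_{W'V}$. This preserves $\CH$ and equals~\eqref{eq:H-nondeg}.

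The matrix $\diag(1,\sigma^{-1},\sigma^{-2})$ is a scalar multiple of an isometry of $V$, so its tensor square commutes
with $R(x)$. Multiplying~\eqref{eq:H-nondeg} by it on the right and letting $\sigma\to\infty$ therefore preserves the
RTT-relation. The result is~\eqref{eq:H-deg}.
\end{proof}

\subsection{Restriction to a slice}\label{ssec:slice}\

Consider the formal slice $g_0=g_0(a,\bar a)$ in $GL(U)$ and the twisted restriction map
\begin{equation}\label{eq:slice}
  g_0=S\mat{1&-\bar a\\0&1},\qquad \res F=\exp\big(\tfrac d8\str\log\Delta\big)\,F(g_0)\in\CB[[a,\bar a]]\,.
\end{equation}
Using $S^t\omega S=\omega S^2$ and~\eqref{eq:u}, we find that on this slice
\begin{equation}\label{eq:on-slice}
  \Omega=\mat{a&-\Delta\\ \Delta^t&-\bar a\Delta},\quad \Omega^{-1}=\mat{-\bar a&1\\-1&\Delta^{-1}a},\quad
  C=(u,\ \bar p^t\Delta)\,,\quad B=\mat{\bar u\\-p^t}.
\end{equation}

\begin{Lem}\label{lem:bij}
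The map $\res\colon\CH\to\CB[[a,\bar a]]$ is bijective.
\end{Lem}

\begin{proof}
To first order, $g_0-1$ is off-diagonal with the skew-symmetric blocks $-\frac12\bar a$ and $-\frac12a$.
The elements of $\fs$ are those with symmetric off-diagonal blocks and $\eta_{22}=-\eta_{11}^t$. So $\gl(U)$ is the direct
sum of $\fs$, the tangent space of the slice, and $\gl(W')$. By the formal inverse function theorem,
$g=e^\eta g_0(a,\bar a)e^\phi$ with $\eta\in\fs$ and $\phi\in\gl(W')$ is a system of formal coordinates at $g=1$.
By~\eqref{eq:mu}, and since $\rho$ is a representation, the equations defining $\CH$ say precisely that
$f(e^\eta g_0e^\phi)=e^{\rho(\eta)}f(g_0)$.
\end{proof}

\begin{Lem}\label{lem:radial}
For $f\in\CH$ we have
\begin{equation}\label{eq:rad1}
  \res(J_{11}f)=(\sn-k)\res f\,,\quad \res(J_{21}f)=q\res f\,,\quad \res(J_{12}f)=(\kappa\bar a-\bar q\Delta)\res f\,.
\end{equation}
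If $F$ is a column indexed by $W'$, with entries in $\CM^\fs$ and $\Phi F=-kF$, then
\begin{equation}\label{eq:rad2}
  \res(J_{12}F)=-(\nu\bar a+\bar q\Delta)\res F\,.
\end{equation}
\end{Lem}

\begin{proof}
\emph{Step 1: first-order operators.}
Let $\CP$ be the left $\BC[[a,\bar a]]$-module of operators $Z=v+\rho(\eta)$, where $v$ is a formal vector field and
$\eta\in\fs[[a,\bar a]]$. Such a $Z$ is determined by its commutators with $u$ and $\bar u$. Indeed,
$[Z,zS]=z(v(S)+\eta S)$. If this vanishes, then $v(S)+\eta S=0$ because $V^\circ\ne0$. Hence $v(\omega S^2)=v(S^t\omega S)=0$,
which forces $v=0$ and then $\eta=0$.

By~\eqref{eq:dress}, $[\nabla(v),zS]=\frac12zS^{-1}v(S^2)$, that is,
\[
  [\nabla(v),u]=-\tfrac12\bar p^tv(a)\,,\qquad [\nabla(v),\bar u^t]=\tfrac12p\,v(\bar a)\,.
\]
From $S^t\omega=\omega S$ we get
\[
  [\bar p_{\alpha i},u_{j\beta}]=[\bar u_{\alpha i},p_{j\beta}]=\delta_{\alpha\beta}\delta_{ij}\,,\qquad
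  [p_{i\alpha},u_{j\beta}]=[\bar p_{\alpha i},\bar u_{\beta j}]=0\,.
\]
Let $\{XY\}$ denote a matrix product in which each product of two entries is symmetrized. The entries of
\[
  \bar E=\nabla(\bar c)+\tfrac12\{\bar p\bar p^t\}\,,\qquad E=\nabla(c)-\tfrac12\{p^tp\}\,,\qquad \{\bar pp\}
\]
lie in $\CP$, and the preceding formulas give
\begin{equation}\label{eq:table}
\begin{aligned}
  [\bar E_{\alpha\beta},u_{i\gamma}]&=\delta_{\alpha\gamma}\bar p_{\beta i}\,,&
  [E_{\alpha\beta},u_{i\gamma}]&=0\,,&
  [\{\bar pp\}_{\alpha\beta},u_{i\gamma}]&=\delta_{\alpha\gamma}p_{i\beta}\,,\\
  [\bar E_{\alpha\beta},\bar u_{\gamma i}]&=0\,,&
  [E_{\alpha\beta},\bar u_{\gamma i}]&=\delta_{\beta\gamma}p_{i\alpha}\,,&
  [\{\bar pp\}_{\alpha\beta},\bar u_{\gamma i}]&=-\delta_{\beta\gamma}\bar p_{\alpha i}\,.
\end{aligned}
\end{equation}

\emph{Step 2: the untwisted restriction.}
By the proof of Lemma~\ref{lem:bij}, every $X\in\gl(U)$ gives a unique decomposition
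\begin{equation}\label{eq:decomp}
  g_0X=v(g_0)+\eta g_0+g_0\phi\,,\qquad \eta\in\fs[[a,\bar a]]\,,\quad\phi\in\gl(W')[[a,\bar a]]\,.
\end{equation}
Put $Z(X)=X_{\beta\alpha}Z_{\alpha\beta}=v+\rho(\eta)\in\CP$. For $F\in\CM^\fs$, formula~\eqref{eq:mu} gives
\begin{equation}\label{eq:JZ}
  (J(X)F)(g_0)=Z(X)F(g_0)+\phi_{\beta\alpha}\,(\Phi_{\alpha\beta}F)(g_0)\,.
\end{equation}
On the slice, \eqref{eq:decomp} implies $[Z(X),C]=C(X-\phi)$ and $[Z(X),B]=-(X-\phi)B$. By~\eqref{eq:on-slice}, the first
blocks of these identities are
\[
  [Z(X),u]=uX_{11}+\bar p^t\Delta X_{21}\,,\qquad [Z(X),\bar u]=-X_{11}\bar u+X_{12}p^t\,.
\]
Comparing with~\eqref{eq:table} and~\eqref{eq:u}, we conclude from Step 1 that
\[
  Z_{21}=E\,,\qquad (Z_{12})_{\alpha\beta}=\Delta_{\gamma\beta}\bar E_{\alpha\gamma}\,,\qquad
  (Z_{11})_{\alpha\beta}=-a_{\gamma\beta}\bar E_{\alpha\gamma}+\{\bar pp\}_{\alpha\beta}+\bar a_{\alpha\gamma}E_{\gamma\beta}\,.
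\]
Since $[\bar E_{\alpha\gamma},a_{\gamma\beta}]=(1-k)\delta_{\alpha\beta}$ and $\bar E$ commutes with $\bar a$, this means
\begin{equation}\label{eq:Z}
  Z_{21}=E\,,\qquad Z_{12}=\bar E\Delta+(k-1)\bar a\,,\qquad Z_{11}=1-k-\bar Ea+\{\bar pp\}+\bar aE\,.
\end{equation}
We also need $\phi$ when $X_{21}$ is the only nonzero block of $X$. Then $Z(X)$ commutes with $\bar u$ and $\bar a$.
As $C_2=\bar u^t-u\bar a$, we get $-C_2\phi=[Z(X),C_2]=-C_2X_{21}\bar a$, so $\phi=X_{21}\bar a$.
For a column $F$ as in the statement, \eqref{eq:JZ} now yields
\begin{equation}\label{eq:ZF}
  (J_{12}F)(g_0)=Z_{12}F(g_0)+\bar a\,(\Phi F)(g_0)=(Z_{12}-k\bar a)F(g_0)\,.
\end{equation}

\emph{Step 3: the twist.}
The commutators among the entries of $zS^{-1}$ are given by the matrix
\[
  \omega S^{-2}=\mat{-\Delta^{-1}a&-\Delta^{-1}\\1-\bar a\Delta^{-1}a&-\bar a\Delta^{-1}}.
\]
Therefore
\begin{equation}\label{eq:order}
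  \{p^tp\}=p^tp+\tfrac d2\Delta^{-1}a\,,\quad \{\bar p\bar p^t\}=\bar p\bar p^t+\tfrac d2\bar a\Delta^{-1}\,,\quad
  \{\bar pp\}=\bar pp-\tfrac d2(1-\bar a\Delta^{-1}a)\,.
\end{equation}
In particular, $E=q-\frac d4\Delta^{-1}a$ and $\bar E=-\bar q+\frac d4\bar a\Delta^{-1}$. The prefactor in~\eqref{eq:slice}
replaces each vector field $v$ by $v-\frac d8v(\str\log\Delta)$, and
\[
  c(\str\log\Delta)=-2\Delta^{-1}a\,,\qquad \bar c(\str\log\Delta)=-2\bar a\Delta^{-1}\,.
\]
So it replaces $E$ by $q$, and $\bar E$ by $-\bar q+\frac d2\bar a\Delta^{-1}$. By~\eqref{eq:order}, the three
operators~\eqref{eq:Z} then become $q$, $\kappa\bar a-\bar q\Delta$ and $\sn-k$. Now~\eqref{eq:rad1} follows
from~\eqref{eq:JZ}, and~\eqref{eq:rad2} follows from~\eqref{eq:ZF} and $\kappa-k=-\nu$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:nondeg}}\

We transport the Lax matrix~\eqref{eq:H-nondeg} to $\CB[[a,\bar a]]$ by the bijection $\res$.
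By~\eqref{eq:K}, \eqref{eq:on-slice} and~\eqref{eq:rad1}, the following matrices, applied to elements of $\CH$, become
\[
  K_1\mapsto\mat{\sn-\sigma\\u\\a},\qquad J_{21}\mapsto q\,,\qquad
  \mat{\bar K_1\\ \bar K_2}\mapsto\mat{1&-\bar u&\sw-\bar a\sy\\0&p^t&\Delta^{-1}a\sw-\sy}.
\]
Here we used $\sigma+k-J_{11}^t\mapsto\sy$ and $-J_{12}^t\mapsto\sw$. In~\eqref{eq:H-nondeg}, all these matrices are indeed
applied to elements of $\CH$, because $\bar K_1$ preserves $\CH$. By~\eqref{eq:cov}, the matrix $K_2$ is applied only to
columns $F$ with $\Phi F=-kF$. On such columns it becomes $-\sh$, by~\eqref{eq:on-slice} and~\eqref{eq:rad2}.

Thus~\eqref{eq:H-nondeg} becomes $\CL_{W,\sigma}(x)$. As $\CA$ acts faithfully on $\CB[[a,\bar a]]$, the RTT-relation
holds in $\CA$. This is Theorem~\ref{thm:nondeg}(a). The leading coefficients in $\sigma$ of the block columns
of~\eqref{eq:nondeg} are the block columns of~\eqref{eq:expanded}, which is part (b). The limit~\eqref{eq:limit}
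preserves the RTT-relation, as in the proof of Proposition~\ref{prop:H}, and Theorem~\ref{thm:main} follows.\qed


\section{Polynomial Lax matrices for the first node}\label{sec:lines}

When $W$ is a line, the power series can be avoided. We treat the two parities separately.

\subsection{Even line: the conjecture for odd $N$}\label{ssec:even}\

In this subsection, indices are ordinary components in the conventions of~\cite{FT3}. There $V$ has a homogeneous basis
$v_1,\dots,v_{N+2m}$, the parity of $v_i$ is $|i|=|i'|$ with $i'=N+2m+1-i$, and $|1|=\bar0$. The operator $\Qop$
of~\cite{FT3} is that of the form $(v_i,v_j)=\delta_{ji'}\theta_j$, where the signs $\theta_i$ satisfy
$\theta_{i'}=(-1)^{|i|}\theta_i$ and $\theta_i=1$ for $i\le i'$. An array $(L_{ij})$ stands for
$\sum(-1)^{|i||j|+|j|}e_{ij}\otimes L_{ij}$, so that arrays multiply without signs. For either parity of $N$, the matrix
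$M$ of~\cite[\S5]{FT3} has the entries
\[
  M_{ij}=-\theta_i\delta_{ji'}\qquad(1<i,j<1')\,.
\]
Let $\mathbf u$ be a column and $\bar{\mathbf u}$ a row of superoscillators, with
$[\mathbf u_i,\bar{\mathbf u}_j]=\delta_{ij}$ and $|\mathbf u_i|=|\bar{\mathbf u}_i|=|i|$ for $1<i,j<1'$.
We write $\top$ for transposition without signs.

\begin{Cor}\label{cor:conj}
For even and odd $N$ alike, the following matrix is Lax:
\begin{equation}\label{eq:FT}
  \mat{1&\bar{\mathbf u}&\frac12\bar{\mathbf u}M\bar{\mathbf u}^\top\\0&1&M\bar{\mathbf u}^\top\\0&0&1}
  \mat{x(x-\kappa+1)&0&0\\0&x&0\\0&0&1}
  \mat{1&0&0\\-\mathbf u&1&0\\ \frac12\mathbf u^\top M\mathbf u&-\mathbf u^\top M&1}.
\end{equation}
In particular, the conjecture of~\cite[\S5.3]{FT3} holds.
\end{Cor}

\begin{proof}
Take $W=\BC v_1$, $W^*=\BC v_{1'}$ and $L=L_W$. Then $\Lambda^2W=0$, so $a,\bar a,c,\bar c$ are absent, $p=b$, $\bar p=\bar b$
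and $\nu=1-\kappa$. Put $\bar{\mathbf u}=\bar b$ and $\mathbf u=-b$. To identify~\eqref{eq:main} with~\eqref{eq:FT}, it remains to check the signs in
\[
  [\mathbf u_i,\bar{\mathbf u}_j]=\delta_{ij}\,,\qquad -\bar b^t=M\bar{\mathbf u}^\top\,,\qquad b^t=\mathbf u^\top M\,.
\]
Since $L$ is Lax, we may read them off from the component form of the RTT-relation in~\cite[\S3.1]{FT3}.
Let $1<i,j<1'$. The coefficient of $xy$ in
\[
  [L_{1j}(x),L_{i1}(y)]=\frac{(-1)^{|i||j|}}{x-y}\big(L_{ij}(y)L_{11}(x)-L_{ij}(x)L_{11}(y)\big)
\]
is $-[\bar{\mathbf u}_j,\mathbf u_i]=(-1)^{|i|}\delta_{ij}$, which is the first identity. The residue of the RTT-relation
at $y=x+\kappa$ gives
\[
  \sum_l\theta_lL_{l1'}(x)L_{l'j}(x+\kappa)=0\,,\qquad \sum_l\theta_lL_{il}(x+\kappa)L_{1'l'}(x)=0\,.
\]
The last row and column of $L$ do not depend on $x$. So the coefficients of $x$ are
$\bar{\mathbf u}_j+\theta_{j'}L_{j'1'}=0$ and $-\mathbf u_i+\theta_iL_{1'i'}=0$. As $L_{j'1'}=-(\bar b^t)_{j'}$ and
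$L_{1'i'}=-(b^t)_{i'}$, these are the other two identities.
\end{proof}

\begin{Rem}
The non-degenerate Lax matrix and the factorisation formula of~\cite[\S5.4]{FT3} were obtained for odd $N$ under the
assumption of this conjecture. That assumption can now be dropped.
\end{Rem}

\subsection{Odd line}\label{ssec:odd}\

Let $\dim W=(0|1)$, so that $k=-1$ and $\Lambda^2W$ is an even line. Fix basis vectors of $W$ and $W^*$, and identify
maps between these lines with scalars. Besides $b$ and $\bar b$, take two bosonic pairs $(s,\partial_s)$ and
$(\bar s,\partial_{\bar s})$, and put $\mathsf e=\bar bb-\frac d2$.

\begin{Thm}\label{thm:odd}
The following matrix, which is polynomial in all oscillators, is Lax:
\begin{equation}\label{eq:odd}
\begin{split}
  &x\mat{x-1+\mathsf e+2\bar s\partial_{\bar s}-2s\partial_s&(1+s\bar s)\bar b+\bar sb^t&-2\bar s(1+s\bar s)\\
        b+s\bar b^t&1&0\\-2s&0&0}\\
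  &\qquad+\mat{\bar s^2\partial_{\bar s}-(1+2s\bar s)\partial_s+\bar s\mathsf e\\ \bar sb+(1+s\bar s)\bar b^t\\-1-2s\bar s}
   \big(\partial_{\bar s},\ b^t+s\bar b,\ -1-2s\bar s\big)\,.
\end{split}
\end{equation}
\end{Thm}

\begin{proof}
We restrict the Lax matrix~\eqref{eq:H-deg} to a different slice. Transposition changes the sign of every map between
$W$ and $W^*$. So $\fs$ is spanned by $\eta_0=\diag(1,-1)$, and $\rho(\eta_0)=\str\mathsf e=-\mathsf e$. Take
\[
  g_0=\mat{1&\bar s\\s&1+s\bar s},\qquad g_0^t=\mat{1&-s\\-\bar s&1+s\bar s}.
\]
As in Lemma~\ref{lem:bij}, the map $f\mapsto f(g_0)$ identifies $\CH$ with $\CB[[s,\bar s]]$. On this slice,
\begin{gather*}
  \Omega=\mat{-2s&-1-2s\bar s\\1+2s\bar s&2\bar s(1+s\bar s)},\qquad
  \Omega^{-1}=\mat{2\bar s(1+s\bar s)&1+2s\bar s\\-1-2s\bar s&-2s},\\
  C=\big(b+s\bar b^t,\ \bar sb+(1+s\bar s)\bar b^t\big)\,,\qquad B=\mat{(1+s\bar s)\bar b+\bar sb^t\\-b^t-s\bar b}.
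\end{gather*}
For the matrix units, the decompositions~\eqref{eq:decomp} are
\begin{gather*}
  g_0e_{11}=(2s\partial_s-2\bar s\partial_{\bar s})(g_0)+\eta_0g_0+g_0e_{22}\,,\qquad g_0e_{12}=\partial_{\bar s}(g_0)\,,\\
  g_0e_{21}=\big((1+2s\bar s)\partial_s-\bar s^2\partial_{\bar s}\big)(g_0)+\bar s\,\eta_0g_0\,.
\end{gather*}
Since $U$ is purely odd, $J(X)=\str(XJ)=-\mathrm{tr}(XJ)$. Hence~\eqref{eq:JZ} gives
\[
  J_{11}\mapsto\mathsf e+2\bar s\partial_{\bar s}-2s\partial_s\,,\qquad J_{21}\mapsto-\partial_{\bar s}\,,\qquad
  J_{12}\mapsto\bar s^2\partial_{\bar s}-(1+2s\bar s)\partial_s+\bar s\mathsf e\,.
\]
The first formula holds on $\CH$. The other two hold on all of $\CM^\fs$, because $\phi=0$ for them.
Substituting into~\eqref{eq:H-deg}, we obtain~\eqref{eq:odd}.
\end{proof}

\begin{Rem}
Corollary~\ref{cor:conj} and Theorem~\ref{thm:odd} give a polynomial degenerate quadratic Lax matrix for every parity
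sequence, whereas those of~\cite[\S5]{FT3} require $|v_1|=\bar0$. For $N=0$, the matrix~\eqref{eq:odd} belongs to the
first node of $\mathfrak{sp}_{2m}$ and involves $2m$ bosonic pairs.
\end{Rem}


\appendix

\section{Twists and $Q$-operators}\label{sec:Q}

Let $D$ be an element of the torus corresponding to the Cartan subalgebra chosen before Theorem~\ref{thm:fock}, and let
$D_{\mathrm{osc}}$ be its action on $\CF$. Then $D\otimes D_{\mathrm{osc}}$ commutes with $L=L_W$. Assume that
$|e^{-\alpha}(D)|<1$ for all roots with $\alpha(\varpi)>0$. On the chain $V^{\otimes r}$, define
\begin{equation}
  \mathsf Q_W(x)=\frac{\str_\CF\big(D_{\mathrm{osc}}\,L_1(x)\cdots L_r(x)\big)}{\str_\CF D_{\mathrm{osc}}}\,,\qquad
  \mathsf T(y)=\str_0\big(D_0\,R_{10}(y)\cdots R_{r0}(y)\big)\,,
\end{equation}
where $0$ labels an auxiliary copy of $V$.

\begin{Prop}
(a) The supertrace defining $\mathsf Q_W(x)$ converges absolutely and is rational in $D$.

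\medskip\noindent
(b) On the eigenspace of $\varpi$ in $V^{\otimes r}$ with eigenvalue $j$, the operator $\mathsf Q_W(x)$ is a monic
polynomial in $x$ of degree $r+j$.

\medskip\noindent
(c) We have $[\mathsf Q_W(x),\mathsf T(y)]=0$.
\end{Prop}

\begin{proof}
(a) An element of $\CA$ is a formal sum of ordered monomials whose orders in $b,\bar b,c,\bar c$ are bounded.
A monomial has a nonzero diagonal entry in the monomial basis of $\CF$ only if each entry of $a$ occurs as often as the
conjugate entry of $\bar c$, and likewise for $\bar a$ and $c$. So only finitely many monomials contribute. Their diagonal
entries are polynomial in the occupation numbers, and the supertrace is a finite sum of products of derivatives of
geometric series.

\medskip\noindent
(b) Only operators of degree zero contribute to the supertrace, so $\mathsf Q_W(x)$ commutes with $\varpi$.
By~\eqref{eq:expanded}, the block of $L(x)$ between the eigenspaces of $\varpi$ with eigenvalues $\epsilon,\epsilon'$ has
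degree at most $1+\frac12(\epsilon+\epsilon')$ in $x$. The coefficients of these powers form the matrix
\[
  L^{\mathrm{top}}=\mat{1&0&\bar a\\0&1&0\\a&0&1+a\bar a}.
\]
Hence $\mathsf Q_W(x)$ has degree at most $r+j$, and the coefficient of $x^{r+j}$ is the normalized supertrace of
$L^{\mathrm{top}}_1\cdots L^{\mathrm{top}}_r$. By the proof of (a), this is its value at $a=\bar a=0$, which is the identity.

\medskip\noindent
(c) This is the standard argument. Put $\mathbb L=L_1(x)\cdots L_r(x)$ and $\mathbb R=R_{10}(y)\cdots R_{r0}(y)$.
Theorem~\ref{thm:main} gives $\mathbb R\,\mathbb L\,L_0(x-y)=L_0(x-y)\,\mathbb L\,\mathbb R$. The middle factor
of~\eqref{eq:main} is $\diag(x+\nu,1,1)\,L^{\mathrm{top}}\diag(x,x,1)$, and $L^{\mathrm{top}}$ is a product of two
unitriangular matrices. So $L_0(x-y)$ is invertible for $x-y\ne0,-\nu$. It preserves the weight spaces of $V\otimes\CF$,
which are finite-dimensional and on which $D\otimes D_{\mathrm{osc}}$ is scalar. Taking the twisted supertrace over each
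weight space and summing, we get $\mathsf T(y)\mathsf Q_W(x)=\mathsf Q_W(x)\mathsf T(y)$ for generic $x$, and hence for all $x$.
\end{proof}


\begin{thebibliography}{KLLPW}

\bibitem[AACFR]{AACFR}
D.~Arnaudon, J.~Avan, N.~Cramp\'e, L.~Frappat, E.~Ragoucy,
{\em $R$-matrix presentation for super-Yangians $Y(osp(m|2n))$}, J.\ Math.\ Phys.\ {\bf 44} (2003), 302--308.

\bibitem[BK]{BK}
E.~Bodish, A.~Kalmykov, {\em Orthogonal Howe duality and dynamical (split) symmetric pairs}, arXiv:2405.08126.

\bibitem[BSAD]{BSAD}
Y.~Boujakhrout, E.~H.~Saidi, R.~Ahl Laamara, L.~B.~Drissi,
{\em Superspin chains solutions from 4D Chern-Simons theory}, arXiv:2309.04337.

\bibitem[CGY]{CGY}
K.~Costello, D.~Gaiotto, J.~Yagi, {\em $Q$-operators are 't~Hooft lines}, arXiv:2103.01835.

\bibitem[F]{F}
R.~Frassek, {\em Oscillator realisations associated to the $D$-type Yangian: towards the operatorial $Q$-system of
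orthogonal spin chains}, Nuclear Phys.\ B {\bf 956} (2020), 115063.

\bibitem[FFK]{FFK}
G.~Ferrando, R.~Frassek, V.~Kazakov,
{\em $QQ$-system and Weyl-type transfer matrices in integrable $SO(2r)$ spin chains}, arXiv:2008.04336.

\bibitem[FIKK]{FIKK}
J.~Fuksa, A.~Isaev, D.~Karakhanyan, R.~Kirschner,
{\em Yangians and Yang-Baxter $R$-operators for ortho-symplectic superalgebras}, Nuclear Phys.\ B {\bf 917} (2017), 44--85.

\bibitem[FJ]{FJ}
R.~Frassek, H.~J\"urgens, {\em Non-factorisable Yangian Lax matrices through oscillators}, arXiv:2611.21333.

\bibitem[FKT]{FKT}
R.~Frassek, I.~Karpov, A.~Tsymbaliuk,
{\em Transfer matrices of rational spin chains via novel BGG-type resolutions}, Commun.\ Math.\ Phys.\ {\bf 400} (2023), 1--82.

\bibitem[FLMS]{FLMS}
R.~Frassek, T.~Lukowski, C.~Meneghelli, M.~Staudacher,
{\em Oscillator construction of $\mathfrak{su}(n|m)$ $Q$-operators}, Nuclear Phys.\ B {\bf 850} (2011), 175--198.

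\bibitem[FPT]{FPT}
R.~Frassek, V.~Pestun, A.~Tsymbaliuk,
{\em Lax matrices from antidominantly shifted Yangians and quantum affine algebras: A-type}, Adv.\ Math.\ {\bf 401} (2022), 108283.

\bibitem[FT1]{FT1}
R.~Frassek, A.~Tsymbaliuk, {\em Rational Lax matrices from antidominantly shifted extended Yangians: BCD types},
Commun.\ Math.\ Phys.\ {\bf 392} (2022), 545--619.

\bibitem[FT2]{FT2}
R.~Frassek, A.~Tsymbaliuk, {\em Orthosymplectic Yangians}, arXiv:2311.18818.

\bibitem[FT3]{FT3}
R.~Frassek, A.~Tsymbaliuk, {\em Orthosymplectic superoscillator Lax matrices}, arXiv:2309.14199.

\bibitem[H]{H}
R.~Howe, {\em Remarks on classical invariant theory}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 313} (1989), 539--570.

\bibitem[HJ]{HJ}
D.~Hernandez, M.~Jimbo, {\em Asymptotic representations and Drinfeld rational fractions}, arXiv:1104.1891.

\bibitem[HT]{HT}
K.~Hong, A.~Tsymbaliuk, {\em Rank reduction in orthosymplectic types}, arXiv:2610.37460.

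\bibitem[HZ]{HZ}
D.~Hernandez, H.~Zhang, {\em Shifted Yangians and polynomial $R$-matrices}, arXiv:2103.10993.

\bibitem[IKK]{IKK}
A.~Isaev, D.~Karakhanyan, R.~Kirschner, {\em Orthogonal and symplectic Yangians and Yang-Baxter $R$-operators}, arXiv:1511.06152.

\bibitem[JKP]{JKP}
I.-S.~Jang, J.-H.~Kwon, E.~Park,
{\em Unipotent quantum coordinate ring and cominuscule prefundamental representations}, arXiv:2406.02870.

\bibitem[JLM]{JLM}
N.~Jing, M.~Liu, A.~Molev, {\em Isomorphism between the $R$-matrix and Drinfeld presentations of Yangian in types $B$, $C$ and $D$},
Commun.\ Math.\ Phys.\ {\bf 361} (2018), 827--872.

\bibitem[KK]{KK}
D.~Karakhanyan, R.~Kirschner, {\em Orthogonal and symplectic Yangians: linear and quadratic evaluations}, arXiv:1712.06849.

\bibitem[KLLPW]{KLLPW}
J.~Kamnitzer, A.~Labelle, A.~Leroux-Lapierre, T.~Pinet, A.~Weekes,
{\em Category $\mathcal O$ for truncated shifted Yangians and the bi-infinite Bott-Samelson variety}, arXiv:2607.04480.

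\bibitem[KN]{KN}
S.~Khoroshkin, M.~Nazarov, {\em Mickelsson algebras and representations of Yangians}, arXiv:0912.1101.

\bibitem[L]{L}
C.-h.~Lee, {\em Product formula for the limits of normalized characters of Kirillov-Reshetikhin modules},
Int.\ Math.\ Res.\ Not.\ (2021), no.~13, 10014--10036.

\bibitem[M]{M}
A.~Molev, {\em A Drinfeld-type presentation of the orthosymplectic Yangians}, arXiv:2112.10419.

\bibitem[MY]{MY}
E.~Mukhin, C.~Young, {\em Affinization of category $\mathcal O$ for quantum groups},
Trans.\ Amer.\ Math.\ Soc.\ {\bf 366} (2014), 4815--4847.

\bibitem[NT]{NT}
M.~Nazarov, V.~Tarasov, {\em Representations of Yangians with Gelfand-Zetlin bases},
J.\ Reine Angew.\ Math.\ {\bf 496} (1998), 181--212.

\end{thebibliography}

\end{document}
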